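# Divide and Determinize: A Master Theorem for Arbitrary ω-Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** By McNaughton's theorem, every ω-regular language is a finite union of languages of deterministic Rabin automata with one pair. For a Büchi automaton with $n$ states, Safra's construction yields such pieces with $(O(n))^n$ states. We show that $(O(\log n))^n$ states per piece suffice, whatever the acceptance condition of the given automaton. We also translate every Büchi automaton into a single probabilistic automaton of that size, which accepts the words of the language with probability at least $n^{-3.2}$ and all other words with probability zero. Both results follow from one theorem: after $2\log n$ nearly balanced splits of the run graph, chosen arbitrarily, a breakpoint construction can decide acceptance. Pieces with $2^n-1$ states are sometimes necessary, and for finitely ambiguous automata we match this with $2n-1$ pieces of size $2^{O(n)}$.

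## 1 Introduction

Determinization is a costly step in the automata-theoretic approach to synthesis and probabilistic verification. McNaughton [14] proved that it is always possible. Safra's construction and its refinements [20, 19, 21] turn a nondeterministic Büchi automaton (NBA) with $n$ states into a deterministic Rabin automaton (DRA) with $2^{O(n\log n)}$ states, and this is optimal [15, 13, 5]. For Streett automata the cost rises to $2^{\Theta(n^2\log n)}$ [4]. Unlike the subset construction, these constructions maintain a tree or an ordering of up to $n$ sets of states.

Esparza, Křetínský and Sickert [7] showed that LTL does not need this machinery. Their Master Theorem writes the language of a formula as a union of pieces. Each piece corresponds to a guess about the limit behaviour of the subformulas, and is recognized by a simple DRA with one pair. Their proof is an induction over subformulas and does not apply to automata.

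The question of how small the pieces can be nevertheless makes sense for every ω-automaton. The lower bounds above do not answer it, because a product of many small pieces can be large. To our knowledge, no bound in the literature improves on determinizing first and then keeping one Rabin pair at a time.

We prove a Master Theorem for arbitrary ω-automata, in which guesses about subformulas are replaced by $O(\log n)$ guesses about cardinalities. Our results are as follows.

**Small pieces.** The language of an automaton with $n$ states is a finite union of languages of one-pair DRAs with $(O(\log n))^n=2^{O(n\log\log n)}$ states each (Theorem 7.3). So the factorial barrier for determinization does not apply to the pieces in McNaughton's theorem.

**Independence of the acceptance condition.** The same bound holds for Büchi, Rabin, Streett, Muller and Emerson–Lei conditions on states. It does not depend on the size of the condition.

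**A single probabilistic automaton.** Every NBA translates into a probabilistic one-pair Rabin automaton with $n^{O(1)}(2\log n+4)^n$ states, one-sided error, and success probability at least $n^{-3.2}$ (Theorem 6.2).

**A tight bound for finite ambiguity.** A finitely ambiguous NBA is a union of $2n-1$ one-pair DRAs with $O(6^n)$ states each (Theorem 8.1). Pieces with $2^n-1$ states can be necessary even for unambiguous automata (Proposition 8.2).

The results have two limitations. In Theorem 7.3 the number of pieces is doubly exponential, so that theorem does not give a faster algorithm. We also do not know whether its factor $\log\log n$ is necessary.

**Structure of the Paper.** Section 2 fixes notation. Section 3 introduces regions and threads of the run graph. Section 4 builds a deterministic monitor for regions that cannot be split, and Section 5 proves the Master Theorem. Sections 6 and 7 derive probabilistic and deterministic automata from it. Section 8 treats finite ambiguity and the lower bound. Section 9 discusses related work.

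## 2 Preliminaries

An ω-word over a finite alphabet $\Sigma$ is a sequence $w=w[0]w[1]\cdots$. An *ω-automaton* is a tuple $\mathcal A=(Q,\Delta,Q_0,\alpha)$ with transition function $\Delta\colon Q\times\Sigma\to2^Q$, a nonempty set $Q_0$ of initial states, and $\alpha\subseteq 2^Q$. A run is accepting if the set of states it visits infinitely often belongs to $\alpha$. This covers all the usual acceptance conditions on states.

An NBA accepts by visiting a set $F$ infinitely often. A *one-pair Rabin condition* requires that one given set be visited finitely often and another infinitely often. Deterministic automata are complete.

A *probabilistic* automaton [2] draws its initial state and its transitions from probability distributions. The acceptance probability of a word is the measure of its accepting runs.

Throughout, $n=|Q|\ge2$, logarithms are binary, and "almost all" means all but finitely many.

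## 3 Regions and Threads

Fix a word $w$. Let $\Delta_t(Z)=\bigcup_{q\in Z}\Delta(q,w[t])$, and let $\mathit{Reach}_0=Q_0$ and $\mathit{Reach}_{t+1}=\Delta_t(\mathit{Reach}_t)$. Fix also a nonempty list of *targets* $F_0,\dots,F_{g-1}\subseteq Q$.

**Definition 3.1.** A *region* is a sequence $R=(R_t)_{t\ge0}$ with $R_t\subseteq\mathit{Reach}_t$. Set operations on regions are pointwise. A *path* of $R$ is a finite or infinite sequence $q_sq_{s+1}\cdots$, starting at any time $s$, with $q_t\in R_t$ and $q_{t+1}\in\Delta(q_t,w[t])$. The region is *live* if some infinite path of it visits every target infinitely often.

Acceptance reduces to liveness, because every path of a region can be extended backwards to an initial state.

- For an NBA, take the single target $F$. Then $w$ is accepted iff $\mathit{Reach}$ is live.
- In general, for a nonempty $I\in\alpha$ let $R^I_t=\mathit{Reach}_t\cap I$, and take the singletons of $I$ as targets. Then $w$ is accepted iff $R^I$ is live for some such $I$.

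**Definition 3.2.** A *thread* of $R$ is a region $T\subseteq R$ such that
$$T_{t+1}=\Delta_t(T_t)\cap R_{t+1}\quad\text{for almost all }t. \tag{1}$$
Its *sides* are $T$ and $R\setminus T$. The *weight* of a region is $m(R)=\liminf_t|R_t|$. A thread is an *$x$-split* if both its sides have weight at least $x$. The *balance* $b(R)$ is the largest $x$ for which $R$ has an $x$-split.

The empty thread is a $0$-split, so $0\le b(R)\le n/2$. Every set $Z\subseteq R_s$ *generates* a thread, which is empty before time $s$, equals $Z$ at time $s$, and follows (1) afterwards.

**Lemma 3.3.**

1. If $K,K'\subseteq R$ are disjoint regions, then $m(R)\ge m(K)+m(K')$.
2. If $R$ is live, then every thread of $R$ has a live side.

*Proof.* Part 1 is the superadditivity of $\liminf$. For part 2, once (1) holds, a path of $R$ that enters $T$ never leaves it. So every infinite path eventually stays in one side. ∎

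Our automata are cascades of small devices. A device *runs on* a region $R$ if it computes its state at time $t+1$ from its state at time $t$, the letter $w[t]$, and the set $R_{t+1}$. It may output a subregion of $R$ on which the next device runs. The first device is the subset construction, which computes $\mathit{Reach}$. A device never influences an earlier one.

## 4 Constructing DRAs for Regions of Balance Zero

We use a breakpoint construction [16] with a tolerance $D\ge0$. Only $D=0$ is needed until Section 7.

**Definition 4.1.** The *monitor* $\mathcal M_D$ runs on a region $R$. It stores sets $V\subseteq S\subseteq R_t$ and an index $j$ modulo $g$. Initially $S=R_0$, $V=\emptyset$ and $j=0$. To pass from time $t$ to $t+1$ it computes
$$\tilde S=\Delta_t(S)\cap R_{t+1},\qquad \tilde V=\bigl(\Delta_t(V)\cap R_{t+1}\bigr)\cup(\tilde S\cap F_j),$$
and applies the first rule whose condition holds.

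- **Reset.** If $|\tilde S|\le D$, set $(S,V):=(R_{t+1},\emptyset)$.
- **Descent.** If $|R_{t+1}\setminus\tilde V|\le D$, set $(S,V):=(\tilde V,\emptyset)$ and increment $j$.
- Otherwise, set $(S,V):=(\tilde S,\tilde V)$.

Resets and descents are called *events*. The monitor *accepts* $R$ if it has finitely many resets and infinitely many descents.

We write $S_t,V_t,\tilde S_t,\tilde V_t$ for the values at time $t$. If the state also records which rule was last applied, acceptance is a one-pair Rabin condition.

**Lemma 4.2.** If $\mathcal M_D$ accepts $R$, then $R$ is live.

*Proof.* Let $t_1<t_2<\cdots$ be the descents after the last reset. The sets $S_{t_i}$ are nonempty, as otherwise a reset would follow. Every state of $S_{t_{i+1}}$ is the end of a path of $R$ that starts in $S_{t_i}$ and visits the target that is current between $t_i$ and $t_{i+1}$. These targets cycle through $F_0,\dots,F_{g-1}$. By König's lemma, infinitely many such paths concatenate to a path that visits every target infinitely often. ∎

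**Lemma 4.3.** If $R$ is live and $b(R)=0$, then $\mathcal M_0$ accepts $R$.

*Proof.* Since $b(R)=0$, we have:

(∗) A thread $T$ of $R$ that is nonempty at almost all times satisfies $T_t=R_t$ for infinitely many $t$.

Let $\rho$ be a path witnessing liveness, starting at time $s$. We first show that $S_t=R_t$ for some $t\ge s$. For $D=0$, every event sets $S$ to the current level of $R$. If there is no event from time $s$ on, then $S$ is a thread that is nonempty after time $s$, and (∗) applies.

From that time on, $\rho$ stays in $S$, so there are no more resets. Suppose there are also only finitely many descents. Then $j$ is eventually constant, and $\rho$ enters $V$ at some time $u$ after the last event. The thread generated by $\{\rho_u\}$ is nonempty and contained in $\tilde V_t$ at every time $t>u$. By (∗), $\tilde V_t=R_t$ for some $t>u$. This causes a descent, a contradiction. ∎

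**Example 4.4.** Let $p$ and $q$ have self-loops on a letter $a$, let $p$ also have an $a$-transition to $q$, and let $Q_0=\{p\}$ and $F=\{q\}$. On $a^\omega$ the region $\mathit{Reach}$ is eventually $\{p,q\}$ and is live. Yet $\mathcal M_0$ stays forever at $S=\{p,q\}$, $V=\{q\}$. The obstruction is the $1$-split $\{q\}$. Run on the side $\{q\}$, the monitor accepts. △

## 5 The Master Theorem

Example 4.4 suggests splitting the region and keeping a live side until no split remains. Storing $k$ nested regions takes at most $(k+1)^n$ states. If each split removes only one state, then $k$ can be about $n$, and we are back at Safra's bound.

We therefore ask for splits whose sides are both heavy. A small device can check this in the limit by counting. There are two difficulties.

- Even the best split need not reduce the weight of the live side by a constant factor.
- A device that searches for a split may settle on any thread that passes its test, and we have no control over which one.

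Both disappear if progress is measured by the balance instead of the weight.

### 5.1 Splitting reduces the balance

A *layering* of $R$ is a partition of $R$ into regions $K^1,\dots,K^k$ such that $K^1\cup\dots\cup K^i$ is a thread of $R$ for every $i<k$.

**Lemma 5.1.** Let $T$ be a thread of a layer $K^i$. Replacing $K^i$ by the two layers $T$ and $K^i\setminus T$, in this order, gives a layering of $R$.

*Proof.* Let $L=K^1\cup\dots\cup K^{i-1}$ and $U=L\cup K^i$. We must show that $L\cup T$ is a thread of $R$. The region $L$ is a thread, and $U$ is a thread or equals $R$. So for almost all $t$ we have $\Delta_t(T_t)\cap R_{t+1}\subseteq U_{t+1}$, and therefore
$$\Delta_t(L_t\cup T_t)\cap R_{t+1}=L_{t+1}\cup\bigl(\Delta_t(T_t)\cap K^i_{t+1}\bigr)=L_{t+1}\cup T_{t+1}.\qquad∎$$

**Lemma 5.2.**

1. If $R'$ is a side of a thread of $R$, then $b(R')\le b(R)$.
2. If $R'$ is a side of an $x$-split of $R$, and $R''$ is a side of an $x$-split of $R'$, and $b(R'')\ge x$, then $b(R)\ge2x$.

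*Proof.* (1) The region $R'$ is a layer of a layering of $R$. Refine this layer by a $b(R')$-split $T$. The union of the layers up to and including $T$ is a thread of $R$. Its sides contain $T$ and $R'\setminus T$, respectively.

(2) Apply Lemma 5.1 to the two given splits and to an $x$-split of $R''$. This gives a layering of $R$ with four layers, each of weight at least $x$. By Lemma 3.3(1), the union of the first two is a $2x$-split. ∎

### 5.2 Combining the lemmas

Let $k=\lfloor\log n\rfloor$ and $\ell=2k$. We use the fixed list of thresholds
$$(x_1,\dots,x_\ell)=(2^{k-1},2^{k-1},2^{k-2},2^{k-2},\dots,1,1).$$
A *refinement sequence* of $R$ is a sequence of regions $R=R^0\supseteq R^1\supseteq\dots\supseteq R^\ell$ such that, for every $i\geq 1$:

- if $b(R^{i-1})<x_i$, then $R^i=R^{i-1}$;
- otherwise, $R^i$ is a side of some $x_i$-split of $R^{i-1}$.

**Theorem 5.3 (Master Theorem).** For every region $R$ and every refinement sequence of $R$:

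1. $b(R^\ell)=0$.
2. If $\mathcal M_0$ accepts $R^\ell$, then $R$ is live.
3. If $R$ is live and every split in the sequence is followed by the choice of a live side, then $\mathcal M_0$ accepts $R^\ell$. A live side is always available, whichever splits are used.

*Proof.* (1) We show, for $e=k-1,\dots,0$, that the balance is below $2^{e+1}$ before the two rounds with threshold $2^e$ and below $2^e$ after them. Initially $b(R)\le n/2<2^k$.

If one of the two rounds makes no split, the balance is below $2^e$ at that point, and it stays so by Lemma 5.2(1). Suppose both rounds make a split and the balance afterwards is still at least $2^e$. By Lemma 5.2(2) it was at least $2^{e+1}$ before them, a contradiction. The case $e=0$ gives $b(R^\ell)=0$.

(2) By Lemma 4.2, $R^\ell$ is live, and $R^\ell\subseteq R$.

(3) Live sides exist by Lemma 3.3(2). So $R^\ell$ is live, and (1) and Lemma 4.3 apply. ∎

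To obtain automata, it remains to find an $x$-split online whenever one exists. Soundness needs no further work, since Lemma 4.2 applies to every subregion, however it was computed.

## 6 Constructing Probabilistic Automata

The *random searcher* with threshold $x$ runs on a region $R$ and stores a set $T\subseteq R_t$, initially empty. At each step it updates $T$ by (1). If then $|T|<x$ or $|R_{t+1}\setminus T|<x$, it *fails* and replaces $T$ by a uniformly random subset of $R_{t+1}$.

**Lemma 6.1.** If $b(R)\ge x$, then almost surely the searcher outputs an $x$-split of $R$.

*Proof.* Let $T^*$ be an $x$-split. Let $t_0$ be a time from which $T^*$ obeys (1) and both its sides have at least $x$ elements. At each failure at a time $t\ge t_0$, the searcher picks $T^*_t$ with probability at least $2^{-n}$, and in that case it never fails again. So almost surely it fails finitely often, and then its output is an $x$-split. ∎

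**Theorem 6.2.** For every NBA $\mathcal A$ with $n$ states there is a probabilistic one-pair Rabin automaton with at most $3n^{3.2}(2\log n+4)^n$ states that accepts every word of $L(\mathcal A)$ with probability at least $n^{-3.2}$, and every other word with probability $0$.

*Proof.* The automaton first draws $a_1,\dots,a_\ell\in\{\mathsf{skip},\mathsf{in},\mathsf{out}\}$ uniformly and independently. Let $R^0=\mathit{Reach}$. Let $T^i$ be the output of a random searcher with threshold $x_i$ on $R^{i-1}$, using its own coins. Define $R^i$ as $R^{i-1}$, $T^i$ or $R^{i-1}\setminus T^i$, according to $a_i$. If $a_i=\mathsf{skip}$, the searcher need not be run. The automaton accepts iff $\mathcal M_0$ accepts $R^\ell$.

By Lemma 4.2, no run accepts a word outside $L(\mathcal A)$.

Let $w\in L(\mathcal A)$, and let $E_i$ be the event that $R^0,\dots,R^i$ is an initial part of a refinement sequence and $R^i$ is live. The event $E_0$ always holds. The value $a_i$ is independent of $E_{i-1}$, $R^{i-1}$ and $T^i$. Given $E_{i-1}$, almost surely at least one of its three values leads to $E_i$: $\mathsf{skip}$ if $b(R^{i-1})<x_i$, and otherwise $\mathsf{in}$ or $\mathsf{out}$, by Lemmas 6.1 and 3.3(2). Hence $E_\ell$ has probability at least $3^{-\ell}\ge n^{-3.2}$. On $E_\ell$ the automaton accepts, by the Master Theorem.

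A state consists of the $a_i$, the last rule of the monitor, and the chain $R^0_t\supseteq\dots\supseteq R^\ell_t\supseteq S_t\supseteq V_t$. So there are at most $3^{\ell+1}(\ell+4)^n$ states. ∎

## 7 Constructing DRAs for Arbitrary Automata

We replace the coins of a searcher by a cyclic list of choices, hard-wired into the piece. Each searcher needs its own pointer into its list. If the choices were arbitrary subsets of $Q$, the $\ell$ pointers together would take about $n\log n$ bits. So we first reduce each choice to $O(n/\log n)$ bits. For this section, let
$$D=\lceil n/\log n\rceil\le n .$$

### 7.1 Narrow cuts

On any region $P$, the monitor $\mathcal M_D$ does one of three things. It *accepts*, or it *stalls* (finitely many events), or it *ticks* (infinitely many resets). For an event at time $s$, let $X_s=P_s\setminus S_s$. For a reset at time $t$, let $Y_t=\tilde S_t$. By Definition 4.1, both sets have at most $D$ elements.

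**Lemma 7.1.** Let $\mathcal M_D$ run on $P$.

1. If it stalls and $P$ is live, then one of the regions $P\setminus S$ and $V$ is live, and both have weight less than $m(P)-D$.
2. If there is a reset at time $t$, and $s$ is the last event before $t$, then every path of $P$ from time $s$ to time $t$ starts in $X_s$ or ends in $Y_t$.

*Proof.* (1) After the last event, the index $j$ is constant, $|S_t|>D$ and $|P_t\setminus V_t|>D$. Lemma 3.3(1) gives the bound on the weights. Take a path witnessing liveness. If it is in $S$ at some time after the last event, it stays in $S$, enters $V$ at its next visit to $F_j$, and stays in $V$. Otherwise it eventually stays in $P\setminus S$.

(2) A path that does not start in $X_s$ starts in $S_s$. Since there is no event strictly between $s$ and $t$, it ends in $\tilde S_t$. ∎

So a stalling monitor reduces the weight by more than $n/\log n$. A ticking monitor supplies infinitely many cuts with at most $2D$ states, and we call it a *clock*.

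### 7.2 Searching without coins

Order $Q$ linearly. For $Z\subseteq Q$ with $|Z|\le D$ and $\beta\subseteq\{1,\dots,D\}$, let $Z[\beta]$ consist of the elements of $Z$ whose rank in $Z$ belongs to $\beta$. Let $N=5n\cdot4^D$. A *tape* $\tau$ is a cyclic list of $N$ pairs $(\beta,\gamma)$ of subsets of $\{1,\dots,D\}$.

The *tape searcher* with threshold $x$ and tape $\tau$ runs on a region $R\subseteq P$ and observes a clock running on $P$. It stores:

- a set $T\subseteq R_t$, initially empty;
- a pointer $p$ modulo $N$, initially $0$;
- a mode, which is *idle*, *armed* or *active*, initially idle.

On reaching time $t$, it updates $T$ by (1). With $(\beta,\gamma)=\tau_p$, it then applies the first of the following rules whose condition holds, if any.

- **Fail.** If it is active, and $|T|<x$ or $|R_t\setminus T|<x$, it becomes idle.
- **Launch.** If it is armed and the clock resets at $t$, it adds $Y_t[\gamma]\cap R_t$ to $T$, increments $p$, and becomes active.
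- **Arm.** If it is not active and the clock has an event at $t$, it sets $T:=X_t[\beta]\cap R_t$ and becomes armed.

**Lemma 7.2.** Suppose the clock on $P$ ticks, $R\subseteq P$, and $b(R)\ge x$. Then for some tape the searcher outputs an $x$-split of $R$.

*Proof.* Choose $T^*$ and $t_0$ as in the proof of Lemma 6.1.

*Good entries.* Consider a launch at time $t$ whose last arming took place at a time $s\ge t_0$. By the rules, $s$ is the last event before $t$. Call the current tape entry $(\beta,\gamma)$ *good* if
$$X_s[\beta]=T^*_s\cap X_s\quad\text{and}\quad Y_t[\gamma]=T^*_t\cap Y_t .$$
At least one of the $4^D$ possible entries is good.

With a good entry, the set $T$ after the launch consists of $T^*_t\cap Y_t$ and the states reached by paths of $R$ from $T^*_s\cap X_s$. So $T\subseteq T^*_t$. Conversely, every state of $T_t^*$ is the end of a path of $R$ that starts in $T^*_s$. This is also a path of $P$, so by Lemma 7.1(2) it starts in $X_s$ or ends in $Y_t$. Hence $T=T^*_t$, and the searcher never fails again.

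*Choosing the tape.* Fix any configuration of the searcher at time $t_0$, reachable or not. Run the searcher from this configuration with a uniformly random tape.

For $2\le i\le N$, consider the $i$-th launch after $t_0$, if it exists. It is armed after $t_0$, and it uses an entry that no earlier launch after $t_0$ has used. Its times $s$ and $t$ are determined by the clock and by the time of the preceding failure, so they depend only on the entries used before. Given those entries, the new entry is good with probability at least $4^{-D}$. The probability of more than $N$ launches after $t_0$ is therefore at most
$$(1-4^{-D})^{N-1}\le e^{-4n}.$$
There are at most $3\cdot2^nN\le15n\cdot8^n$ configurations, and $15n\cdot8^ne^{-4n}<1$ for $n\ge2$. So some tape causes only finitely many launches from *every* configuration at time $t_0$. This includes the configuration that the searcher actually reaches with that tape.

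Since the clock ticks, a searcher that is not active eventually launches. With this tape it is therefore active from some time on, and its output is an $x$-split. ∎

### 7.3 A union of DRAs for $L(\mathcal A)$

**Theorem 7.3.** Let $\mathcal A$ be an ω-automaton with $n$ states and an arbitrary acceptance condition. Then $L(\mathcal A)$ is the union of the languages of finitely many one-pair DRAs with $(O(\log n))^n$ states each.

*Proof.* **The pieces.** A piece is specified by a nonempty set $I\in\alpha$, which fixes the targets, and by the following further choices.

It starts with the region $R^I$, followed by a cascade of $h\le\log n$ copies of $\mathcal M_D$. Each copy outputs either its input region minus $S$, or the region $V$. The choice is fixed for each copy. Let $P$ be the resulting region. The piece runs one more copy of $\mathcal M_D$ on $P$ and is of one of two kinds.

- A *short* piece accepts iff this copy accepts.
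- A *long* piece uses this copy as a clock. It has fixed values $a_1,\dots,a_\ell\in\{\mathsf{skip},\mathsf{in},\mathsf{out}\}$ and tapes $\tau^1,\dots,\tau^\ell$. Starting with $R^0=P$, it computes $R^1,\dots,R^\ell$ as in Theorem 6.2, with tape searchers in place of random ones. It accepts iff $\mathcal M_0$ accepts $R^\ell$.

**Soundness.** If a piece accepts $w$, then by Lemma 4.2 a subregion of $R^I$ is live. So $w\in L(\mathcal A)$.

**Completeness.** Let $w\in L(\mathcal A)$, and choose $I$ such that $R^I$ is live. As long as $\mathcal M_D$ stalls on the current region, pass to the live region given by Lemma 7.1(1). Each step lowers the weight by more than $n/\log n$, so there are at most $\log n$ steps. We reach a live region $P$ on which $\mathcal M_D$ accepts or ticks.

If it accepts, a short piece accepts $w$. If it ticks, choose $a_i$ and $\tau^i$ for $i=1,\dots,\ell$ in turn. The clock and the region $R^{i-1}$ do not depend on these or later choices.

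- If $b(R^{i-1})<x_i$, let $a_i=\mathsf{skip}$.
- Otherwise, take $\tau^i$ from Lemma 7.2, and let $a_i$ select a live side of the split that the searcher outputs.

The result is a refinement sequence of $P$ with live regions. By the Master Theorem, the long piece accepts $w$.

**Size.** The set $\mathit{Reach}_t$ and the outputs of the $h$ monitors and $\ell$ searchers form a chain. This chain has at most $(3\log n+2)^n$ values, and it determines the sets stored by the searchers.

Each of the $h$ monitors needs, in addition, one subset of its input minus its output. These differences are pairwise disjoint, so together they contribute a factor $2^n$. The clock and the final monitor contribute $3^n$ each. The target indices and the last rule of the accepting monitor contribute $n^{O(\log n)}$. Finally, since $D\le n/\log n+1$, the pointers and modes contribute
$$(3N)^{\ell}\le(15n)^{2\log n}\cdot4^{2D\log n}\le 16^n\cdot n^{O(\log n)}.$$
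The product is $(O(\log n))^n$. ∎

Counting tapes shows that there are at most $2^{2^{O(n/\log n)}}$ pieces.

The language of a one-pair DRA is the difference of two deterministic Büchi languages on the same transition graph. This gives:

**Corollary 7.4.** The language of an ω-automaton with $n$ states is a Boolean combination of languages of deterministic Büchi automata with $(O(\log n))^n$ states. In particular, if the automaton accepts exactly one of two given words, then so does a deterministic Büchi automaton of that size.

## 8 Constructing DRAs for Finitely Ambiguous Automata

An NBA is *finitely ambiguous* if every word has finitely many accepting runs. For these automata the pieces can divide the search for splits among themselves, and a linear number of them suffices.

**Theorem 8.1.** The language of a finitely ambiguous NBA with $n$ states is the union of the languages of $2n-1$ one-pair DRAs with $O(6^n)$ states each.

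*Proof.* Following [12], give each state of $\mathit{Reach}_{t+1}$ its least predecessor in $\mathit{Reach}_t$ as parent. This turns the run graph into a forest. If an accepting run left the forest edges infinitely often, we would obtain infinitely many accepting runs by changing its prefixes. So $w$ is accepted iff some infinite branch of the forest visits $F$ infinitely often.

Sections 3 and 4 apply unchanged with $\Delta_t$ replaced by the child relation of the forest, and we use them in this form. If $\mathit{Reach}_t$ becomes empty, every piece moves to a rejecting sink.

**Forks.** We grow the forest by elementary operations on its current leaves. To pass to the next level, first delete the childless leaves one at a time. Then replace each remaining leaf by the set of its children, regarded as a single leaf. Finally, divide these sets in two, one division at a time, until all are singletons. All operations follow a fixed order. Level $0$ is obtained in the same way from the single leaf $Q_0$. The number of leaves always lies between $1$ and $n$.

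Each division creates a *fork*. Its two *arms* are the sets of current leaves descending from the two halves. The fork is *open* while both arms are nonempty. The open forks are the inner nodes of a full binary tree on the current leaves. So a division opens exactly one fork, and a deletion closes exactly one, namely the parent of the deleted leaf in this tree.

**Trackers.** We use $n-1$ trackers. Each holds either the two arms of an open fork or a *ticket* in $\{1,\dots,n-1\}$. Initially there is one leaf, and tracker $i$ holds ticket $i$.

- When a division raises the number of leaves from $c$ to $c+1$, the holder of ticket $c$ exchanges it for the new fork.
- When a deletion lowers the number from $c+1$ to $c$, the tracker whose fork closes takes ticket $c$.

By induction, when there are $c$ leaves, each of the $c-1$ open forks and each of the tickets $c,\dots,n-1$ has exactly one holder. Each tracker can follow these rules without knowing the states of the others. A fork that never closes is held by the same tracker forever.

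**The pieces.** One piece runs $\mathcal M_0$ on $\mathit{Reach}$. The others each simulate one tracker and run $\mathcal M_0$ on its first or its second arm, taken to be empty while the tracker holds a ticket. Such a piece stores the reachable set, the two arms and the two sets of the monitor, or else the reachable set and a ticket. This takes $O(6^n)$ states. Soundness follows from Lemma 4.2.

For completeness, let $\rho$ be an accepting branch. If it is the only infinite branch, let $C=\mathit{Reach}$. Otherwise, some fork on $\rho$ never closes, and there are at most $n-1$ such forks. Let $C$ be the arm containing $\rho$ of the last one. In both cases $\rho$ is the only infinite branch in $C$.

By König's lemma, a thread of $C$ that is almost always nonempty eventually contains $\rho$. At any such time, the other nodes of $C$ have only finitely many descendants, so the thread eventually equals $C$. Hence $b(C)=0$. One of the pieces runs $\mathcal M_0$ on a region that eventually agrees with $C$, and it accepts by Lemma 4.3. ∎

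The size of the pieces in Theorem 8.1 is optimal up to the base of the exponential, however many pieces are allowed.

**Proposition 8.2.** For every $n$ there is an unambiguous NBA with $n$ states such that, whenever its language is a finite union of languages of deterministic automata, one of them has at least $2^n-1$ states.

*Proof.* Let $Q=\{1,\dots,n\}$ and $Q_0=\{1\}$, and let all states be accepting. For each nonempty $X\subseteq Q$, a letter $a_X$ leads from state $1$ to every state of $X$. For each $q\in Q$, a letter $b_q$ leads from $q$ to $1$. There are no other transitions. Every letter has a single source state, so every word has at most one infinite run.

Call $a_Xb_q$ a *block* if $q\in X$. Every infinite sequence of blocks is accepted.

Suppose the language is the union of the languages of $\mathcal D_1,\dots,\mathcal D_K$. Regard their product as an automaton that reads blocks. Let $c$ be a state in a bottom strongly connected component, reached by a sequence of blocks $u$. There is a loop $v$ at $c$ during which every block is read from $c$ at least once. Some $\mathcal D_i$ accepts $uv^\omega$. Let $p$ be its state in $c$.

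Suppose $a_X$ and $a_Y$ lead from $p$ to the same state, and $q\in X\setminus Y$. In $uv^\omega$, replace one occurrence of $a_Xb_q$ that is read from $c$ by $a_Yb_q$. The run of $\mathcal D_i$ does not change, but the new word is outside the language, a contradiction. So the $2^n-1$ letters $a_X$ lead from $p$ to distinct states. ∎

## 9 Discussion

The form of our decomposition comes from Esparza, Křetínský and Sickert [7]: guess limit information, check it with a simple one-pair automaton, and take the union over all guesses. Their guesses name subformulas. Ours refer to sets of states that change at every step, so they can only constrain cardinalities. This is why the Master Theorem must hold for every choice of splits.

Several ingredients are classical. The monitor $\mathcal M_0$ is the breakpoint construction of Miyano and Hayashi [16]. Applying it to a guessed part of the run graph is the idea behind limit-determinization [6]. There the guess is made at an unbounded time, whereas each of our deterministic pieces fixes its guess in advance. The descents of $\mathcal M_D$ peel the run graph by visits to accepting states, as do Safra trees [20] and the ranks of Kupferman and Vardi [11]. The constructions of Muller and Schupp [17] and of Kähler and Wilke [9] maintain what is in effect a layering with up to $n$ layers. The union bound in Lemma 7.2 follows Adleman's argument [1], and the forest in Section 8 is due to Li, Vardi and Zhang [12].

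Boker and Kupferman [3] avoid the factor $\log n$ for languages that are recognizable by co-Büchi automata. Resolving nondeterminism at random is studied in [8, 18], where the subject is which automata admit a random resolver. Decomposition of automata on finite words into smaller ones is studied in [10].

What is new here is the balance as a measure of progress, which reduces $n$ layers to $O(\log n)$, together with the use of narrow cuts to make the search for splits deterministic within the same space. For general automata, the optimal size of the pieces now lies between $2^n-1$ and $(O(\log n))^n$. Closing this gap is open. So is the question whether pieces of size $(O(\log n))^n$ can be achieved with only singly exponentially many of them.
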